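# How much can network coding reduce unicast delay in erasure networks?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A source sends $n$ packets to one sink through a network of independent erasure links. We compare the expected delay of network coding with that of the best routing scheme, which may adapt to past erasures and replicate packets. We prove that coding can be faster by an unbounded factor, but never by more than $O(\log n/\log\log n)$, whatever the size, topology and erasure probabilities of the network. The worst-case factor is $\Theta(\log^* n)$ for networks of bounded depth, and also for arbitrary topologies whose erasure probabilities are bounded away from 1. The main tool is the following. If coding delivers $n$ packets in expected time $T$, then one packet can be routed in expected time $O(T)$ while occupying each link for only $O(T/n)$ slots in expectation.

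## 1. Introduction

### Model

We use the network model of Dikaliotis, Dimakis, Ho and Effros [1]. A network is a finite directed multigraph $(V,E)$ with a source $s$ and a sink $t\ne s$ reachable from $s$. In each slot $1,2,\dots$, link $e$ is *up* with probability $1-p_e>0$, independently across links and slots. Before learning whether a link is up, its tail may put one packet on it. If it is up, the head can use that packet from the next slot on. Buffers are unlimited, and $s$ starts with $n$ packets. The *depth* $\ell$ is the largest number of links in a simple $s$–$t$ path.

A *journey* is a directed walk whose links are traversed in strictly increasing slots, each while it is up. Journeys are *disjoint* if they share no (link, slot) pair. Let $\tau_n$ be the first time by which there are $n$ disjoint $s$–$t$ journeys. By the cut-set bound, no scheme finishes before $\tau_n$. Random linear network coding finishes at $\tau_n$ in the limit of large field size. As in [1], the coding delay is therefore
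$$T^c_n=\mathbb E\,\tau_n .$$

A *routing scheme* sends only exact copies of whole original packets. It may be randomized, may keep any number of copies, and is run by a central controller that knows all past link states. Let $T^r_n$ be the infimum, over routing schemes, of the expected time until $t$ has all $n$ packets.

A router that knew the future could finish at $\tau_n$. So an upper bound on $T_n^r/T_n^c$ is also a prophet inequality for flows over time.

### Previous results

Without erasures, $T_n^r=T_n^c$ [2]. With erasures, both coding [3, 4] and routing with feedback [5] achieve capacity, so $T_n^r/T_n^c\to1$ on each fixed network as $n\to\infty$. This gives no bound that is uniform over networks.

Dikaliotis et al. [1] showed that coding can save an additive $\Omega(\sqrt n)$ slots. Their comparison is with a restricted router, which keeps one copy of each packet and fixes in advance how many packets use each path.

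Worst-case ratios have been bounded for problems with several receivers:

- For $k$ unicasts in undirected networks without erasures, the completion-time gap is between $\Omega(\log^c k)$ and $O(\log^2k)$ for packets of similar size [6].
- For broadcast in such networks, it is between $3/2$ and $O(\log|V|)$ [7].
- For broadcast in noisy radio networks, there is a logarithmic throughput gap [8].

For one unicast with erasures, I know of no earlier network-independent upper bound on $T_n^r/T_n^c$, and no earlier proof that the ratio is unbounded.

### New results

Write $\log^*n$ for the number of times the natural logarithm must be applied to $n$ to get a value at most 1.

**Theorem 1 (upper bounds).** There is an absolute constant $C$ such that the following hold for every network and every $n\ge2$.

(a) With $m=\max\{16,\min(n,\ell)\}$,
$$T^r_n\le C\Big(\log^*n+\frac{\log m}{\log\log m}\Big)\,T^c_n .$$

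(b) If $p_e\le p<1$ for all $e$, then $T^r_n\le \dfrac{C\log^*n}{1-p}\,T^c_n$.

**Theorem 2 (lower bound).** Fix $h\ge1$ and $p\in(0,1)$. On $2n$ parallel paths of $h$ links each, with all erasure probabilities equal to $p$,
$$T^c_n\le \frac{2h}{1-p},\qquad T^r_n\ge h\big(\log^*n-O_{h,p}(1)\big).$$

Together these give the following worst-case ratios.

| Class of networks | $\sup T^r_n/T^c_n$ |
|---|---|
| Depth at most a constant, any erasure probabilities | $\Theta(\log^*n)$ |
| Any topology, erasure probabilities at most a fixed $p\in(0,1)$ | $\Theta(\log^*n)$ |
| All networks | $\Omega(\log^*n)$ and $O(\log n/\log\log n)$ |

I do not close the gap in the last row.

The core of Theorem 1(a) is the next result, which loses only a constant factor on every network.

**Theorem 3 (one packet needs only a $1/n$ share of each link).** For every network and every $n$, there is a randomized routing rule for a single packet such that
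$$\mathbb E\,\sigma+n\,\mathbb E\,U_e\le 600\,T^c_n\qquad\text{for every link }e .$$
Here $\sigma$ is the delivery time and $U_e$ is the number of slots in which the rule uses $e$.

Replication is necessary for Theorems 1(a) and 3. Join $s$ to $k$ relays by perfect links, and join each relay to $t$ by a link that is up with probability $1/k$. Then $T_1^c<3$, while a single copy needs $k+1$ slots on average. Unrestricted replication, on the other hand, lets one packet occupy the whole network. Theorem 3 shows that speed and low link usage can always be achieved together.

Finally, in the fixed-network regime of [1], a $\sqrt n$ advantage can persist against every routing scheme.

**Theorem 4.** There is a network with six nodes on which $T^r_n-T^c_n=\Omega(\sqrt n)$.

**Sources of ideas.** Combining a fixed point with the symmetry between two independent samples is inspired by Correa and Cristi [9]. The nested sets in Section 3 resemble those of online contention resolution [10]. Random starting delays come from Leighton, Maggs and Rao [11]. The tower-type growth behind $\log^*n$ is familiar from parallel load balancing [12].

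In Sections 2–4, the network and $n$ are fixed, and $T=T_n^c\ge1$.

## 2. A submodular function

For a set function $f$, write $f(Y\mid X)=f(X\cup Y)-f(X)$. If $f$ is monotone and submodular, then $f(Y\mid X)$ is nonincreasing in $X$. As a function of $Y$ it is monotone, submodular and subadditive.

For $A\subseteq V$, let $\operatorname{out}(A)$ be the set of links with tail in $A$. Let $R$ be the random set of links that are up in one slot, and put $R(A)=R\cap\operatorname{out}(A)$.

Let $\beta=T/(T+1)$. Let $H$ be a deadline, independent of the links, with $\Pr(H\ge x)=\beta^x$ for $x=0,1,\dots$. Given $X\subseteq V\sqcup E$, place an unlimited supply at each node in $X$, and one unit of supply at the head of each link in $X$. Let $F(X)$ be the largest number of units that disjoint journeys can bring to $t$ by time $H$. Units that start at $t$ count. Define
$$g(X)=\mathbb E\min\{n,F(X)\}.$$

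**Lemma 5.**

1. $g$ is monotone and submodular, $g(\emptyset)=0$, and $g\le n$.
2. $g(\{e\})\le1$ for each link $e$. Replacing a link in $X$ by its head does not decrease $g(X)$.
3. For $A\subseteq V\setminus\{t\}$, we have $\mathbb E\,g(R(A)\mid A)=g(A)/T$.
4. $g(\{s\})\ge n/3$.

*Proof.* (1) This is the submodularity of multi-source flow [13]. Fix $H$ and the link states, and form the time-expanded network. Add one terminal for each element of $V\sqcup E$, with an arc providing its supply. Join $t$ at time $H$ to a new sink by an arc of capacity $n$. Unlimited capacities may now be replaced by $n$.

By max-flow min-cut, $\min\{n,F(X)\}$ is the least capacity of a cut whose source side contains the terminals in $X$. This is monotone in $X$. Taking the union and intersection of two minimizing cuts shows that it is submodular. Expectation preserves both properties.

(2) This is immediate from the definition.

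(3) If $H=0$, then $F(A)=0$. Given $H\ge1$, the variable $H-1$ has the law of $H$. The supplies that can be made available after the first slot are exactly those described by $A\cup R(A)$. Hence $g(A)=\beta\,\mathbb E\,g(A\cup R(A))$, and $1/\beta-1=1/T$.

(4) By Jensen's inequality,
$$g(\{s\})\ge n\Pr(H\ge\tau_n)=n\,\mathbb E\beta^{\tau_n}\ge n\beta^T\ge n/3.\qquad∎$$

**Lemma 6.** Let $f$ be monotone and submodular on a finite set, with $f(\emptyset)=0$ and all singleton values at most 1. Let $W$ be a random subset with independent memberships. Form $W'$ by keeping each element of $W$ independently with probability $\pi$. Then
$$\mathbb E\min\{1,f(W')\}\ge\tfrac13\min\{1,\pi\,\mathbb Ef(W)\}.$$

*Proof.* Order the elements. Write $f(W')$ as the sum of the marginal values of its elements over their predecessors in $W'$. Each term is at least the corresponding term for $W$. Thus $a:=\mathbb Ef(W')\ge\pi\,\mathbb Ef(W)$.

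Put $y=\mathbb E\min\{1,f(W')\}$. Reveal $W'$ in order, and stop when the revealed part has value at least 1 or nothing is left. The revealed part has value at most $2\min\{1,f(W')\}$. Something remains unrevealed with probability at most $y$, and the remainder then has conditional expected value at most $a$. Subadditivity gives $a\le2y+ya$. Hence $y\ge a/(2+a)\ge\frac13\min\{1,a\}$. ∎

## 3. Routing one packet: proof of Theorem 3

A *state* is a set $S$ with $s\in S\subseteq V\setminus\{t\}$. It represents the nodes holding the packet. A *rule* assigns to each state a set $Q(S)\subseteq\operatorname{out}(S)$ of links on which to transmit. After one slot the set of holders is
$$S^+=S\cup\{\text{heads of links in }R\cap Q(S)\}.$$

Put $\eta=1/(300T)$. We charge a price $c_e$ for each use of link $e$, and write $c(Q)=\sum_{e\in Q}c_e$.

**Proposition 7.** If $c\ge0$ and $c(E)\le\eta n$, there are a rule $Q$ and a function $\Phi:2^V\to[0,2]$ such that, for every state $S$,
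$$\mathbb E\,\Phi(S^+)-\Phi(S)\ge\eta+c(Q(S)).$$

The function $g$ measures progress, but its range is $n$. To get a bounded potential, we measure $g$ relative to background sets that already account for almost all of the current state's value. These backgrounds are built from the states in which progress is too slow. Slowness itself depends on the backgrounds, so we need a fixed point.

*Proof.*

**Step 1: net progress.** Let $L=\lceil1/\eta\rceil$. A *chain* is a sequence $A=(A_1,\dots,A_L)$ with
$$V\setminus\{t\}\supseteq A_1\supseteq\dots\supseteq A_L.$$
For a probability distribution $\mu$ on chains, define the monotone submodular functions
$$f_j(X)=\mathbb E_{A\sim\mu}\,g(X\mid A_j),\qquad 1\le j\le L.$$
Note that $f_j(Y\mid X)=\mathbb E_{A\sim\mu}\,g(Y\mid X\cup A_j)\le g(Y\mid X)$.

For a state $S$ and $q\in\{0,\dots,L\}$, put
$$\Gamma_\mu(S,q)=\max_{Q\subseteq\operatorname{out}(S)}\Big\{\frac1L\sum_{j=1}^{q}\mathbb E_R\min\{1,f_j(R\cap Q\mid S)\}-c(Q)\Big\}.$$
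This is continuous in $\mu$, and
$$\Gamma_\mu(S,0)=0,\qquad 0\le\Gamma_\mu(S,q+1)-\Gamma_\mu(S,q)\le1/L\le\eta. \tag{1}$$

**Step 2: the fixed point.** For $\xi\in[2\eta,3\eta]$, let
$$q_\xi(S)=\max\{q:\Gamma_\mu(S,q)\le\xi\}.$$
Scan all states in nonincreasing order of $q_\xi$, breaking ties by a fixed order. Select a state if its marginal $g$-value over the union of the previously selected states exceeds $1/4$. Let $S_1,\dots,S_k$ be the selected states, in order. Write $q_i=q_\xi(S_i)$, and define a chain by
$$A^\xi_j=\bigcup_{i:\,q_i\ge j}S_i .$$

Since $g\le n$, we have $k\le4n$. By Lemma 5(4), the first state scanned is selected. Moreover, for every state $S$,
$$g(S\mid A^\xi_j)\le1/4\qquad\text{whenever }j\le q_\xi(S). \tag{2}$$
Indeed, if $S$ was selected, then $S\subseteq A_j^\xi$. If it was rejected, then $A_j^\xi$ contains all the states selected before it.

Take $\xi$ uniform on $[2\eta,3\eta]$, and map $\mu$ to the law of $A^\xi$. The chain $A^\xi$ depends only on which of the finitely many numbers $\Gamma_\mu(S,q)$ are at most $\xi$. A small change in $\mu$ alters this information only for a set of $\xi$ of small measure. So the map is a continuous self-map of a finite-dimensional simplex. By Brouwer's theorem it has a fixed point $\mu$, which we now fix.

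Put $q(S)=q_{2\eta}(S)$. Since $q(S)\le q_\xi(S)$ for every $\xi$, averaging (2) over $\xi$ gives
$$f_j(S)\le1/4\qquad\text{for }j\le q(S). \tag{3}$$

**Step 3: $q(S)<L$ for every state.** Suppose that $q(S)=L$ for some state. Then $q_1=L$ for every $\xi$, so every set $A_j^\xi$ contains $s$.

Let $A,A'$ be independent samples from $\mu$, independent of $R$, and put $B_j=A_j\cup A'_j$. By Lemma 5(3)–(4), subadditivity, and the symmetry between $A$ and $A'$,
$$\begin{aligned}
\frac n{3T}&\le\mathbb E\,g(R(B_j)\mid B_j)\\
&\le\mathbb E\,g(R(A_j)\mid B_j)+\mathbb E\,g(R(A'_j)\mid B_j)\\
&=2\,\mathbb E\,f_j(R(A_j)\mid A_j).
\end{aligned}$$
Average over $j$. Because $\mu$ is the law of $A^\xi$, some $\xi$ satisfies
$$\frac1L\sum_{j=1}^L\mathbb E_R\,f_j\big(R(A^\xi_j)\mid A^\xi_j\big)\ge\frac n{6T}. \tag{4}$$

Fix this $\xi$ and its selected states. We divide the progress in (4) among them. Put
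$$Q_i=\operatorname{out}(S_i)\setminus\operatorname{out}(S_1\cup\dots\cup S_{i-1}),\qquad R_i=R\cap Q_i,$$
$$Z_i=S_1\cup\dots\cup S_i\cup R_1\cup\dots\cup R_{i-1},$$
$$r_i=\mathbb E\,g(R_i\mid Z_i),\qquad r_{ij}=\mathbb E\,f_j(R_i\mid Z_i)\le r_i.$$
The sets $Q_i$ are disjoint. Since $Z_i\cup R_i\subseteq Z_{i+1}$, telescoping gives $\sum_i r_i\le n$.

For each $j$, the indices with $q_i\ge j$ form an initial segment, and $R(A_j^\xi)$ is the union of the corresponding $R_i$. Add these sets one at a time. When $R_i$ is added, the conditioning set contains $Z_i$. Thus (4) and submodularity give
$$\sum_{i=1}^k\frac1L\sum_{j\le q_i}r_{ij}\ge\frac n{6T}. \tag{5}$$

Now form $Q_i'$ by keeping each link of $Q_i$ independently with probability $\pi_i=1/(1+r_i)$. We have $\mathbb E f_j(R_i\mid S_i)\ge r_{ij}$ and $\pi_ir_{ij}\le1$. Lemma 6, applied to $f_j(\,\cdot\mid S_i)$ on links, gives
$$\mathbb E\min\{1,f_j(R\cap Q'_i\mid S_i)\}\ge\pi_ir_{ij}/3.$$
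The maximum defining $\Gamma_\mu$ is at least the average over $Q'_i$. Therefore
$$3\eta\ge\xi\ge\Gamma_\mu(S_i,q_i)\ge\pi_i\Big(\frac1{3L}\sum_{j\le q_i}r_{ij}-c(Q_i)\Big).$$
Multiply by $1+r_i$, sum over $i$, and use (5):
$$\frac n{18T}\le3\eta\sum_{i=1}^k(1+r_i)+c(E)\le15\eta n+\eta n=\frac{16n}{300T}.$$
This is false, since $16\cdot18<300$.

**Step 4: the potential.** By Step 3, $\Gamma_\mu(S,q(S)+1)>2\eta$. So (1) gives $\Gamma_\mu(S,q(S))\ge\eta$. Let $Q(S)$ attain the maximum in $\Gamma_\mu(S,q(S))$, and define
$$\Phi(X)=\frac1L\sum_{j=1}^L\min\{2,f_j(X)\}.$$

No term decreases when $S$ is replaced by $S^+$. By Lemma 5(2),
$$f_j(S^+)\ge f_j(S)+f_j(R\cap Q(S)\mid S).$$
For $j\le q(S)$, inequality (3) therefore shows that the $j$th term increases by at least $\min\{1,f_j(R\cap Q(S)\mid S)\}$. Hence
$$\mathbb E\,\Phi(S^+)-\Phi(S)\ge\Gamma_\mu(S,q(S))+c(Q(S))\ge\eta+c(Q(S)).\qquad∎$$

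*Proof of Theorem 3.* Let $w$ be any probability vector on $E$. Apply Proposition 7 with $c=\eta nw$, and run the resulting rule from $\{s\}$. Sum the drift inequality up to time $\min(\sigma,x)$ and let $x\to\infty$. Since $0\le\Phi\le2$,
$$\sum_ew_e\big(\mathbb E\sigma+n\,\mathbb EU_e\big)\le2/\eta=600T.$$

Consider the finite zero-sum game in which one player picks a rule with $\mathbb E\sigma<\infty$, the other picks a link $e$, and the payoff is $\mathbb E\sigma+n\,\mathbb EU_e$. We have shown that its value is at most $600T$. By the minimax theorem, one mixture of rules achieves this bound for all $e$ at once. ∎

## 4. Routing all packets: proof of Theorem 1

An *$N$-batch* is a routing procedure of fixed duration that takes $N$ packets at the source and delivers each with probability at least $1/4$. It treats them as distinct even if some are copies of the same packet.

### Sharing the links

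**Lemma 8.** Let $N,K$ be positive integers with
$$\min(n,\ell)\,\frac{(N/n)^K}{K!}\le\frac14.$$
Then there is an $N$-batch of duration $O(KT)$.

*Proof.* Let $D=\lceil1200T\rceil$. The controller maintains one *virtual run* of the randomized rule of Theorem 3 for each packet, drawing the rules independently. Each run starts after an independent delay, uniform on $\{0,\dots,D-1\}$, and is stopped after $D$ of its own steps. All runs end within $2D$ virtual slots.

Call a virtual transmission attempt a *request*. Suppose a run reaches node $u$ at its step $x_u$, with $x_s=0$. A request on a link leaving $u$ at step $x$ has *age* $x-x_u\ge1$.

Emulate each virtual slot by $K$ real slots, as follows.

- On each link, give the $K$ youngest requests distinct real slots, breaking ties by run number. The link state in the assigned slot is the request's outcome. The packet is transmitted if the tail really holds it.
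- Any other request is *bumped*. Its outcome is a fresh coin flip with the link's success probability, and nothing is sent.

A virtual run proceeds according to these outcomes, whether or not its packet really moves. Every request receives a fresh independent outcome with the correct law. So the virtual runs are independent, and each has the law given by Theorem 3. By Markov's inequality, each reaches $t$ with probability at least $1/2$.

Condition on one run that reaches $t$, including its delay. Tracing first arrivals backwards gives a simple $s$–$t$ path of successful requests. There are at most $\ell$ of them, and their ages sum to at most $D$. If none is bumped, the packet really arrives.

Consider one of these requests, on link $e$ and of age $a$. Any other run makes at most $\min(U_e,a)$ requests of age at most $a$ on $e$. Because of that run's uniform delay, the probability that one of them falls in the same virtual slot is at most
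$$\frac{\min(\mathbb EU_e,a)}D\le\frac1n\min\Big\{1,\frac{na}D\Big\}.$$
For our request to be bumped, this must happen for $K$ other runs. By independence and a union bound, the probability is at most
$$\frac{(N/n)^K}{K!}\min\Big\{1,\frac{na}D\Big\}.$$
Along the path, the last factors sum to at most $\min(\ell,n)$. So the conditional probability that some request on the path is bumped is at most $1/4$. The packet is therefore delivered with probability at least $\frac12\cdot\frac34\ge\frac14$. ∎

When the links are reliable, a simpler construction suffices.

**Lemma 9.** If $p_e\le p<1$ for all $e$, there is an $n$-batch of duration $O(T/(1-p))$.

*Proof.* Let $D=\lfloor T\rfloor$. Some realization has $\tau_n\le D$. Use $n$ disjoint journeys from it as a plan, one for each packet. Call each planned (link, slot) pair a *task*.

A task becomes ready once the preceding task of its packet and the preceding planned task on its link are complete. It is then attempted in every slot until it succeeds. At most one task is active on each link, and the task durations are independent geometric variables.

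The completion time of a task is the largest total duration of a maximal chain of predecessors ending at it. Each task has at most two predecessors, and planned slots increase along a chain. So there are at most $2^D$ such chains, each with at most $D$ tasks.

Let $u=\lceil6D/(1-p)\rceil$ and $Y\sim\mathrm{Bin}(u,1-p)$. A given chain takes longer than $u$ with probability at most
$$\Pr(Y<D)\le2^D\,\mathbb E\,2^{-Y}\le2^D\exp(-3D).$$
Thus each packet is late at time $u$ with probability at most $4^D\exp(-3D)<1/2$. ∎

### Delivering the remaining packets

Say that we are at *level $z$* if the sink lacks at most $n/z$ packets. We start at level 1 and are done once $z>n$.

**Lemma 10.** From level $z$, at most 14 $N$-batches in expectation suffice to reach level
$$z'=\frac z2\exp\Big(\frac{Nz}{8n}\Big).$$

*Proof.* Suppose $x$ packets are missing, with $1\le x\le n/z$. Fill each of the $N$ positions of the batch with an independent, uniformly chosen missing packet. The set of delivered positions is independent of these choices. Its expected size is at least $N/4$, so its size is at least $N/8$ with probability at least $1/7$.

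Given such a set, the expected number of packets still missing is at most
$$x\exp\Big(-\frac N{8x}\Big)\le\frac nz\exp\Big(-\frac{Nz}{8n}\Big).$$
By Markov's inequality, one batch reaches level $z'$ with probability at least $1/14$. Repeat until this happens. ∎

*Proof of Theorem 1(a).* Let $b_0$ be a large absolute constant. Let $b\ge b_0$ be the least integer with $(b/3)^{b^2}\ge4m$, and put $K=b^2$. Then $K=O(\log m/\log\log m)$.

Since $K!\ge(K/3)^K$, we have $b^K/K!\le(3/b)^K\le1/(4m)$. So Lemma 8 provides a $bn$-batch of duration $O(KT)$. Two applications of Lemma 10 take us from level 1 to
$$z_1=\tfrac12\exp(b/8),\qquad\text{and then to}\qquad z_2=\tfrac12z_1\exp(bz_1/8).$$
If $b_0$ is large enough, then $z_2\ge b^{2b^2}\ge(8m)^2$. The expected time so far is $O(KT)$.

At any level $z$ with $z_2\le z\le n$, take $N=\lceil n/\sqrt z\rceil\le2n/\sqrt z$. Then $mN/n\le1/4$, so Lemma 8 applies with one real slot per virtual slot. In expected time $O(T)$, Lemma 10 raises the level to at least $\exp(\sqrt z/8)$.

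For $b_0$ large enough, two such steps take $z$ to at least $\exp(z)$, unless we finish first. After $O(\log^*n)$ steps the level exceeds $n$. The total expected time is $O((K+\log^*n)T)$. ∎

*Proof of Theorem 1(b).* Running 24 batches from Lemma 9 in succession gives a $24n$-batch. Lemma 10 then takes any level $z\ge1$ to $\frac z2\exp(3z)\ge\exp(z)$, in expected time $O(T/(1-p))$. After $O(\log^*n)$ steps we are done. ∎

**Remark.** Suppose the source may use an erasure code in which any $n$ coded packets determine the file, while all other nodes only route. An $n$-batch of fresh coded packets delivers at least $n/8$ of them with probability at least $1/7$. So $O(1)$ batches suffice in expectation, and $\log^*n$ can be replaced by 1 in Theorem 1. For the first two classes in the table, coding at intermediate nodes therefore gains only a constant factor over coding at the source.

## 5. Lower bounds

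### Proof of Theorem 2

On each path, the first journey ends after $h/(1-p)$ slots on average. The $n$th smallest of the $2n$ ending times is at most their sum divided by $n$. Hence $T_n^c\le2h/(1-p)$.

Fix a routing scheme. Let round $i$ consist of slots $(i-1)h+1,\dots,ih$, and put $b_i=ih$. Define
$$z_0=1,\qquad z_i=16\,b_i^2\,z_{i-1}^2\;p^{-4b_ihz_{i-1}}.$$

Suppose that at least $n/z_{i-1}$ packets are missing before round $i$. Condition on the past and on the controller's choices for the first slot of the round. Say that a packet is *attached* to a path if it has been put on that path's first link in this slot or earlier. During the round, a packet can arrive only through a path to which it is attached.

Each path has at most $b_i$ attached packets. So at least half of the missing packets are attached to at most $d=4b_iz_{i-1}$ paths. Each of these shares a path with at most $db_i-1$ other packets. Greedily, we can choose at least $n/(2z_{i-1}db_i)$ of them whose sets of paths are pairwise disjoint.

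A chosen packet stays missing if the last links of all its paths are down throughout the round. These events are independent, and each has probability at least $p^{dh}$. The expected number that occur is at least
$$\frac{n\,p^{dh}}{2z_{i-1}db_i}=\frac{2n}{z_i}.$$
By Chebyshev's inequality, at least $n/z_i$ packets remain missing, except with probability at most $2z_i/n$.

Let $I$ be the largest index with $z_I\le\sqrt n$. Since $z_i\ge16z_{i-1}$, the failure probabilities of the first $I$ rounds sum to at most $4/\sqrt n$. Thus
$$T_n^r\ge hI\,(1-4/\sqrt n).$$

It remains to bound $I$. Since $z_{i-1}\ge i$, we have $z_i\le\exp(Bz_{i-1}^2)$ for some $B=B(h,p)\ge1$. The numbers $y_i=4Bz_i^2$ then satisfy
$$y_i\le4B\exp(y_{i-1}/2)\le\exp(y_{i-1}).$$
As $y_{I+1}>n$, it follows that $I\ge\log^*n-O_{h,p}(1)$. ∎

### Proof of Theorem 4

The nodes are $s,v,u_1,u_2,u_3,t$. The links are:

- six parallel links $s\to v$, each with erasure probability $1/2$;
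- one perfect link $v\to u_i$ for each $i$;
- two parallel links $u_i\to t$ for each $i$, each with erasure probability $1/2$.

We exhibit an event on which $v$ runs short of new packets early on. The router must decide which relays bear the shortage before it learns which two relays will matter later.

Let $n$ be large, put $w=\sqrt n$, and let $M$ be the least even integer with $3M\ge n+1.1w$. Let $A(x)$ count the up (link, slot) pairs from $s$ to $v$ in the first $x$ slots. Let $B_i(x)$ be the same count from $u_i$ to $t$. Put
$$\psi(x)=\min\{2x/M,\,1\},\qquad\chi(x)=\min\{2x/M,\,2-2x/M\}.$$

For $k\in\{1,2,3\}$, let $\mathcal E_k$ be the event that the following hold to within $w/100$, for all $0\le x\le M$:
$$A(x)\approx3x-w\psi(x),\qquad B_k(x)\approx x-w\psi(x),\qquad B_i(x)\approx x-w\chi(x)\quad(i\ne k).$$
On $[0,M/2]$ these conditions do not depend on $k$. Let $\mathcal E_0$ be the event that they hold there to within $w/200$.

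By Donsker's theorem and the full support of Wiener measure, there is a constant $\gamma>0$ with $\Pr(\mathcal E_0)\ge\gamma$ for large $n$. The same argument applies to the independent increments after time $M/2$. So we may also assume that each $\mathcal E_k$ has probability at least $\gamma$ given any first half in $\mathcal E_0$.

**Coding.** Consider a finite cut in the time-expanded network with horizon $M$. Suppose $v$ joins the source side at time $x$, and $u_i$ joins it at time $y_i$. We may take all these times to be at most $M$. Up to a bounded additive error, the cut's capacity is
$$A(x)+\sum_{i=1}^3\big[(y_i-x)^++B_i(M)-B_i(y_i)\big].$$
Raising any $y_i<x$ to $x$ does not increase this expression. So assume that all $y_i\ge x$. On $\mathcal E_k$, the expression is at least
$$3M-w+w\big(\psi(y_k)-\psi(x)\big)+w\sum_{i\ne k}\chi(y_i)-0.07w\ \ge\ n+0.03w.$$
Thus $\tau_n\le M$ on each $\mathcal E_k$, for large $n$.

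**Routing.** Let $P_i$ be the set of packets received by $u_i$ in the first $M/2$ slots. Then $|P_i|\le M/2$. On $\mathcal E_0$,
$$|P_1\cup P_2\cup P_3|\le A(M/2)\le3M/2-0.99w.$$
Counting each packet separately gives
$$\sum_{i<j}|P_i\cup P_j|\le\sum_i|P_i|+|P_1\cup P_2\cup P_3|\le3M-0.99w.$$
Choose a pair with $|P_i\cup P_j|\le M-0.33w$, and let $k$ be the third index. This choice is determined by time $M/2$. So $\mathcal E_0$ and this $\mathcal E_k$ both occur with probability at least $\gamma^2$.

When they do, at most $2M-0.33w$ distinct packets reach $u_i$ or $u_j$ by time $M$. At most $M-0.99w$ packets reach $t$ from $u_k$. The sink therefore has at most $3M-1.32w\le n-0.2w$ packets at time $M$. It receives at most six per slot, so routing needs at least $w/30$ further slots.

Routing never finishes before $\tau_n$ on any realization. Hence $T^r_n-T^c_n\ge\gamma^2\sqrt n/30$ for large $n$. ∎

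## 6. What remains open

I conjecture that the worst-case ratio over all networks is $\Theta(\log^*n)$. The extra term in Theorem 1(a) comes only from the union bound over collisions in Lemma 8. An $n$-batch of duration $O(T^c_n)$ on every network would prove the conjecture.

The scheme behind Theorem 1(a) is centralized, and its construction uses a fixed point over exponentially many states. I do not know whether an efficient or distributed scheme achieves the same bound. The lower bounds treat packets as indivisible, as in [1].
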